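# Slow energy relaxation in the Toda chain: the cooling law at positive temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piazza, Lepri and Livi showed that a harmonic chain of $N$ atoms, damped at its ends, loses its thermal energy as $t^{-1/2}$ until an exponential tail sets in at times of order $N^3$. We determine the corresponding law for a nonlinear chain, the Toda lattice, uniformly in $N$ and in the initial temperature $T\le T_0$. For weak coupling to the baths we derive the exact damping rates of the nonlinear modes and prove matching upper and lower bounds on the energy at all times. The inverse-square-root law holds up to a time of order $\tau/T^2$, where $\tau$ is the initial decay time. It then gives way to a $1/t$ law whose order of magnitude does not depend on $T$, and which lasts until the exponential tail. For every value of the damping constant we also prove, without perturbation theory, that $E(t)\le CN^2(N+t)^{-1}e^{-ct/N^3}$.

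## 1. Introduction

Cooling a thermalized lattice through its boundary is a standard way of exposing its slow degrees of freedom. Tsironis and Aubry [1] observed in this way that discrete breathers can trap energy. Piazza, Lepri and Livi [2] then showed that relaxation is slow even without nonlinearity. For a harmonic chain with friction $\gamma$ on the end atoms, first-order perturbation theory gave them

$$
E(t)/E(0)=e^{-t/\tau_0}I_0(t/\tau_0),\qquad \tau_0=N/2\gamma . \tag{1}
$$

This decays as $t^{-1/2}$, and is cut off exponentially at $t\sim N^3/\gamma$. Their simulations of the $\beta$ Fermi–Pasta–Ulam (FPU) chain follow (1) until breathers form. They explained this by arguing that the harmonic approximation improves as the chain cools. Further numerical studies appear in [3,4].

Rigorous results cover other regimes. For chains with Langevin baths, the relaxation time $N^3$ is known in the harmonic case [5] and for anharmonicities that vanish as $N$ grows [6,7]. The recent work of Lu [7] allows an anharmonic Hessian of order $N^{-3}$. For strong nonlinearity, dissipation rates have been estimated at fixed $N$ and large energy [8–10]. The hydrodynamic limit of the Toda lattice [11] concerns the undamped system. To our knowledge, no counterpart of (1) has been established for a fixed nonlinear potential at positive energy density.

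We obtain one for the Toda chain. It contains the regimes found in [2] and a new one, in which the energy decays as $1/t$. In this chain, therefore, the harmonic description fails at late times, although no energy is trapped.

The proofs build on the action variables of Flaschka and McLaughlin [12] and on averaging over finite-gap tori [13], previously applied to damped integrable equations in [14,15]. They also use conformal-map estimates for Jacobi matrices in the manner of Korotyaev and Krasovsky [16], and the multiplier method of boundary stabilization [17].

Section 2 describes the model. Section 3 treats weak coupling and section 4 arbitrary damping. Section 5 contains our conclusions. The damping rates are calculated in Appendix A and estimated in Appendix B.

## 2. The relaxation problem

We take unit masses labelled $j=0,\dots,M$, with $M=N-1\ge3$, and the potential $V(r)=e^{-r}+r-1$. Put $p_j=\dot u_j$, $r_j=u_{j+1}-u_j$ and $A_j=e^{-r_j}$. The ends are free, so $A_{-1}=A_M=1$, and

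$$
\dot p_j=A_{j-1}-A_j-\gamma(\delta_{j0}+\delta_{jM})p_j,\qquad \dot A_j=A_j(p_j-p_{j+1})\quad(0\le j<M). \tag{2}
$$

The energy $E=\sum p_j^2/2+\sum V(r_j)$ obeys $\dot E=-\gamma(p_0^2+p_M^2)$. *Thermal data* have density proportional to $e^{-E/T}$ in the variables $(p,r)$. We write $X\lesssim Y$ for $X\le CY$, where $C$ is independent of $N$, $T$ and time.

The coupling to the baths is weak both for small and for large $\gamma$. For large $\gamma$ the end atoms act as slowly yielding walls. The unperturbed system is then the fixed-end chain, $p_0=p_M=0$, which is integrable. For this chain let

$$
H=\sum\frac{p_j^2}2+\sum_{j<M}A_j,\qquad a^{2M}=\prod_{j<M}A_j,\qquad h=\frac HM-a^2 .
$$

Its energy per bond is $e=h+(a^2-1-\log a^2)$. Let $\langle\cdot\rangle$ denote the average over an invariant torus. The pressure $P=\langle A_j\rangle$ does not depend on $j$, so

$$
a^2\le P\le a^2+h. \tag{3}
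$$

We recall the spectral theory that we need [16,18–20]. Extend the chain with period $2M$ by $p_{-j}=-p_j$ and $A_{-j-1}=A_j$. Let $\Delta(z)$, $z=x+iy$, be the discriminant of the Jacobi operator with diagonal $p_j$ and off-diagonal $\sqrt{A_j}$. Its spectrum is symmetric about $0$. The gap at $0$ is closed, because the reflections in the sites $0$ and $M$ force the monodromy there to be $(-1)^M$. The positive axis contains $n=M-1$ gaps $G_1,\dots,G_n$, numbered outwards, with right endpoints $x_k$.

The quasimomentum $w=\theta+i\ell$ is defined by $\Delta=2(-1)^M\cos 2Mw$ and $w(0)=0$. It maps the upper half-plane onto the half-strip $|\theta|<\pi/2$, $\ell>0$, cut along vertical slits. On the real axis $\ell$ vanishes on the spectrum, while $\theta$ is odd, nondecreasing and equal to $\theta_k=\pi k/2M$ on $G_k$. The Thouless formula reads

$$
\ell(z)=\frac1\pi\int\log|z-x'|\,d\theta(x')-\log a=\operatorname{Re}\Big(\log\frac za-\frac{H}{Mz^2}+\dots\Big). \tag{4}
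$$

The actions are

$$
I_k=\frac{2M}{\pi}m_k,\qquad m_k=\int_{G_k}\ell\,dx .
$$

For each $a$ they belong to a global system of action-angle variables and fill the positive orthant [19,20]. The Hamiltonian is analytic in $I$, with nondegenerate Hessian at $I=0$ [19].

We also need the quasi-energy $\Theta=L+i\omega$, constructed in Appendix A. It is analytic in the upper half-plane and equals $z+O(1/z)$ at infinity. Its real part $L$ vanishes on the spectrum and on the imaginary axis. Its imaginary part takes a constant value $\omega_k$ on $G_k$ and vanishes beyond the spectrum. Extended evenly in $y$, both $\ell$ and $L$ are harmonic off the spectrum.

## 3. The weakly coupled Toda chain

We measure time by $s=t/\tau$, where $\tau=\gamma M/2$. A prime on a time-dependent quantity denotes $d/ds$.

**Theorem 1.** *For thermal data and $s>0$, $E(s\tau)/M$ converges in probability as $\gamma\to\infty$ to a limit $e(s)$. Given $T_0>0$ and $\eta>0$, there are $c,C>0$ such that the following holds for all $N\ge4$ and $0<T\le T_0$. With probability at least $1-\eta$, for all $s>0$,*

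$$
c\,\Phi(s)\,e^{-Cs/N^2}\le e(s)\le C\,\Phi(s)\,e^{-cs/N^2},\qquad 
\Phi(s)=\min\Big\{\frac{T}{\sqrt{1+s}},\ \frac1{1+s}\Big\}. \tag{5}
$$

For $1/N\ll T\ll1$ this gives four regimes.

| Time | Order of $e(s)$ |
|---|---|
| $s\lesssim1$ | $T$ |
| $1\ll s\ll T^{-2}$ | $Ts^{-1/2}$ |
| $T^{-2}\ll s\ll N^2$ | $1/s$ |
| $s\gg N^2$ | exponential decay, at a rate of order $N^{-2}$ |

The proof rests on an exact formula for the damping rates.

**Proposition 2.** *As $\gamma\to\infty$, the actions and $a$ converge in probability, uniformly for bounded $s$, to the solution of*

$$
m_k'=-\frac12\int_{G_k}xL\,dx,\qquad(\log a^2)'=1-P \tag{6}
$$

*with the same initial values. Moreover $\partial H/\partial I_k=\omega_k$, and along (6)*

$$
-e'=D:=(1-P)^2+\frac1\pi\sum_k\omega_k\int_{G_k}xL\,dx. \tag{7}
$$

Equation (6) contains the result of [2]. Near the ground state $z=2\sin w$ and $\Theta=\sqrt{z^2-4}$, so $L/\ell\to x$ on each gap. The $k$th gap lies at $x=2\cos(q/2)$, with $q=\pi-2\theta_k$. Thus $m_k'=-2\cos^2(q/2)\,m_k$, which is the free-end rate of [2] with $\tau$ in place of $\tau_0$. Small $k$ corresponds to the zone boundary.

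Away from the ground state we use the following estimates, which are uniform in $N$. Write $\sigma_k=m_1+\dots+m_k$.

**Lemma 3.** *Suppose $e\le e_0$. With constants depending only on $e_0$, and for $x>0$:*

(a) *The measure $d\nu=(2a/\pi)\cos\theta\,\sinh\ell\,dx$ on $\mathbb R$ has total mass $h$.*

(b) *$\sinh\ell(x)\lesssim x+\sqrt h$ and $\theta(x)\lesssim x+\sqrt h$. Also $\theta(c_0)\le\pi/4$ for a constant $c_0\in(0,1]$.*

(c) *$x_k\lesssim\theta_k+\sqrt{\sigma_k}$ for $k\le M/2$.*

(d) *$\min(x,1)\,\ell(x)\lesssim L(x)\lesssim(x+\sqrt h)\,\ell(x)$.*

(e) *$\cos\theta_k\lesssim\omega_k\le2\sqrt P$. The upper bound needs no assumption on $e$.*

We now prove Theorem 1. Convergence follows from Proposition 2, so it remains to study (6).

### 3.1. The initial actions

After $p_0$ and $p_M$ are integrated out, the thermal measure is proportional to $e^{-Me/T}\,dI\,d\varphi\,d\log a$, where $\varphi$ denotes the angles. Since $V\le rV'$ and $rV'$ has mean $T$, the mean of $e$ is at most $3T/2$. Hence $e(0)\le K_1T$ outside an event of probability $\eta/3$, with $K_1=9/2\eta$. Fix $e_0=K_1T_0$.

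Let $k\le M/2$ and $Y=I_1+\dots+I_k$. On the event $\{e\le e_0,\ Y>KTk\}$, halve $I_1,\dots,I_k$. By Lemma 3(e) the energy drops by at least $cKTk$, while volumes are multiplied by $2^{-k}$. This event therefore has probability at most $(2e^{-cK})^k$.

On the event $\{e\le e_0,\ Y<Tk/K\}$, multiply the same actions by $K$. Then $Y$ grows by at most $Tk$. Since $\omega_i\le2\sqrt{H/M}$, the quantity $\sqrt{H/M}$ grows by at most $T$, and so the energy grows by at most $CTk$. This event has probability at most $(e^C/K)^k$.

We take $K$ large and sum over $k$. With probability at least $1-\eta$,

$$
e(0)\le K_1T,\qquad K^{-1}T\theta_k\le\sigma_k(0)\le KT\theta_k\quad\text{for all }k\le M/2. \tag{8}
$$

Assume (8) from now on. Both $e$ and the $m_k$ decrease along (6). The upper bounds in (8) therefore persist, and Lemma 3 applies at all times.

### 3.2. The upper bound

By Lemma 3(b), $\sinh\ell\lesssim(1+x)\ell$. Parts (d) and (e) then turn (7) into

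$$
D\gtrsim(1-P)^2+\int\min(x^2,1)\,d\nu .
$$

By part (a), for $0<\kappa\le c_0$,

$$
h\le C\int_0^\kappa\ell\,dx+C\kappa^{-2}D. \tag{9}
$$

We bound the integral in three ways.

- By (b) it is $O(\kappa(\kappa+\sqrt h))$. Taking $\kappa=c\sqrt h$ gives $D\gtrsim h^2$.
- It is at most $\sum_{\theta_k\le\theta(\kappa)}m_k\lesssim T\theta(\kappa)\lesssim T(\kappa+\sqrt h)$. If $h\ge CT^2$, taking $\kappa=ch/T$ gives $D\gtrsim h^3/T^2$.
- It vanishes if $\theta(\kappa)<\theta_1$. If $h\le c^2/M^2$, taking $\kappa=c/M$ gives $D\gtrsim h/M^2$.

When the condition in the second or third case fails, the same conclusion follows from $D\gtrsim h^2$. Thus $D\gtrsim\psi(h)$, where $\psi(h)=h^2+h^3/T^2+h/M^2$.

By (3), $e\lesssim h+(1-P)^2$. So either $e\lesssim h$, or $D\ge(1-P)^2\gtrsim e$. Since $e\lesssim T\lesssim1$, we have $e\gtrsim\psi(e)$. In both cases

$$
e'\le-c\big(e^2+e^3/T^2+e/M^2\big). \tag{10}
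$$

The first two terms give $e(s/2)\lesssim\Phi(s)$. The third term, applied on $[s/2,s]$, completes the upper bound in (5).

### 3.3. The lower bound

Fix a final time $S$ and put $k=\max\{1,\lfloor M/(2\sqrt{1+S})\rfloor\}$. Then $\theta_k\le\pi/4$, and $\theta_k$ is comparable to $(1+S)^{-1/2}+1/M$. Lemma 3(a) and the upper bound give $\sigma_k\lesssim h\le e\lesssim(1+s)^{-1}$. By (6) and Lemma 3(c,d),

$$
-\sigma_k'\lesssim x_k(x_k+\sqrt h)\,\sigma_k\lesssim(\theta_k+\sqrt{\sigma_k})\big(\theta_k+(1+s)^{-1/2}\big)\sigma_k .
$$

For $v=\sigma_k^{-1/2}$ this inequality is linear:

$$
v'\lesssim(\theta_kv+1)\big(\theta_k+(1+s)^{-1/2}\big).
$$

Gronwall's lemma gives $v(S)\le(v(0)+CX)e^{C\theta_kX}$, where $X=\theta_kS+2\sqrt{1+S}$. Now

$$
\theta_kX\lesssim1+S/M^2,\qquad X\lesssim\sqrt{1+S}\,(1+\sqrt S/M),
$$

and $v(0)^2\lesssim\sqrt{1+S}/T$ by (8). Therefore $v(S)^2\lesssim e^{CS/M^2}/\Phi(S)$. Since $e\gtrsim\sigma_k=v^{-2}$, Theorem 1 is proved. ∎

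## 4. The Toda chain at arbitrary damping

The $1/t$ upper bound requires neither weak coupling nor randomness.

**Theorem 4.** *Fix $\gamma>0$ and $K>0$. There are $c,C>0$, independent of $N$, such that every solution of (2) with $\sum p_j^6+\sum(A_j^3+|r_j|)\le KN$ at $t=0$ satisfies*

$$
E(t)\le C\,\frac{N^2}{N+t}\,e^{-ct/N^3}\qquad\text{for all }t\ge0. \tag{11}
$$

For $T\le T_0$, thermal data meet the hypothesis with probability $1-O(1/K)$. Hence, for every $\gamma$, the energy lies far below $NT(N/t)^{1/2}$ once $t\gg N/T^2$.

In the proof, constants depend on $\gamma$ and $K$. We write $f_j=A_j-1$, so that $f_{-1}=f_M=0$.

### 4.1. Monotone spectral quantities

Let $J$ be the $N\times N$ Jacobi matrix with diagonal $b_j=p_j+\gamma\delta_{j0}-\gamma\delta_{jM}$ and off-diagonal $\sqrt{A_j}$. Let $\Omega$ be the antisymmetric tridiagonal matrix with $\Omega_{j,j+1}=\sqrt{A_j}/2$. Let $\Pi_j$ project on site $j$, and put $\Lambda=\gamma+1/\gamma$. Comparing entries shows that (2) is equivalent to

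$$
\dot J=[J,\Omega]-\tfrac\gamma2\{\Pi_0,J-\Lambda\}-\tfrac\gamma2\{\Pi_M,J+\Lambda\}, \tag{12}
$$

where the braces are anticommutators.

For $k=3,6$ put $\phi_k(x)=(|x|-\Lambda-5)_+^k$ and $Z_k=\operatorname{tr}\phi_k(J)$. We have $(x\mp\Lambda)\,d\phi_k/dx\ge\phi_k(x)$. So (12) and Jensen's inequality give

$$
\dot Z_k\le-\gamma\big(\phi_k(b_0)+\phi_k(b_M)\big).
$$

In particular $\mathcal E=E+Z_3$ satisfies

$$
-\dot{\mathcal E}\gtrsim p_0^2+|p_0|^3+p_M^2+|p_M|^3. \tag{13}
$$

Deleting from $J$ the $p_j$ with $|p_j|>1$ and the $\sqrt{A_j}$ with $A_j>4$ leaves a matrix of norm at most $\Lambda+5$. Weyl's inequality for singular values therefore gives

$$
Z_k\lesssim\sum_{|p_j|>1}|p_j|^k+\sum_{A_j>4}A_j^{k/2}. \tag{14}
$$

Conversely, restricting $J$ to disjoint diagonal blocks of size one or two gives, by convexity, $\sum\phi_k(b_j)\le Z_k$ and $\sum\phi_k(\sqrt{A_j})\le2Z_k$. Consequently, at all times,

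$$
\mathcal E\lesssim M,\qquad\sum p_j^6\lesssim M,\qquad\sum|p_j|^3+\sum|f_j|(|p_j|+|p_{j+1}|)\lesssim\mathcal E. \tag{15}
$$

### 4.2. Two virial identities

Put $\xi_j=j-M/2$ and $\beta=M/2-1/4$. We weight the cubic conserved density of the Toda lattice by position, and define

$$
Y=\sum_{j=0}^M\frac{\xi_jp_j^3}{3}+\sum_{j=0}^{M-1}f_j\Big[(\xi_j+\tfrac12)(p_j+p_{j+1})+\frac{p_{j+1}-p_j}4\Big]+\frac{\gamma\beta}2(p_0^2+p_M^2).
$$

Without friction, the terms carrying the weights $\xi_j$ and $\xi_j+\frac12$ have derivative

$$
\tfrac12\sum_{j<M}A_j(p_j^2+p_{j+1}^2)+\sum f_{j-1}f_j-\tfrac M2(p_0^2+p_M^2).
$$

The term with denominator $4$ contributes $\frac14\sum(f_j-f_{j-1})^2-\frac14\sum_{j<M}A_j(p_{j+1}-p_j)^2$. Friction adds to these

$$
\tfrac{\gamma M}2(p_0^3-p_M^3)+\gamma\beta(p_0f_0-p_Mf_{M-1}).
$$

Substituting $f_0=-\dot p_0-\gamma p_0$ and $f_{M-1}=\dot p_M+\gamma p_M$, we obtain

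$$
\dot Y=\tfrac14B-\big(\tfrac M2+\gamma^2\beta\big)(p_0^2+p_M^2)+\tfrac{\gamma M}2(p_0^3-p_M^3),
$$

where

$$
B=\sum_{j=0}^{M-1}A_j(p_j+p_{j+1})^2+\sum_{j=0}^M(f_{j-1}+f_j)^2 .
$$

By (15), $|Y|\lesssim M\mathcal E$. Together with (13), this yields

$$
\int_t^\infty B\lesssim M\mathcal E(t). \tag{16}
$$

The second identity concerns $W=\sum(u_j-u_0)p_j$:

$$
\dot W=\sum p_j^2-\sum r_jV'(r_j)-p_0\sum p_j-\gamma(u_M-u_0)p_M .
$$

Since $|r|\lesssim\sqrt V+V$ and $E\lesssim M$, we have $|u_j-u_0|\lesssim\sqrt{ME}$ and $|W|\lesssim ME$. Using $V\le rV'$, we find

$$
\tfrac12E\le-\dot W+\tfrac32\sum p_j^2+CM(p_0^2+p_M^2).
$$

By (14), $Z_3\lesssim\sum|p_j|^3+B$. Combining these bounds with (13) and (16) gives

$$
t\,\mathcal E(2t)\le\int_t^{2t}\mathcal E\lesssim M\mathcal E(t)+\int_t^{2t}\sum_{j=1}^{M-1}(p_j^2+|p_j|^3). \tag{17}
$$

### 4.3. A local estimate

The form $B$ vanishes to quadratic order on the zone-boundary mode. The nonlinearity removes this degeneracy.

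Call an interior site $j$ together with a unit time interval a *cell*. Let $\delta^2$ be the integral over that interval of the three terms of $B$

$$
(f_{j-1}+f_j)^2+A_{j-1}(p_{j-1}+p_j)^2+A_j(p_j+p_{j+1})^2 .
$$

We claim that, for an absolute constant $\delta_0\le1$,

$$
\delta\le\delta_0\quad\Longrightarrow\quad p_j^2\lesssim\delta\ \text{ throughout the cell}. \tag{18}
$$

To see this, put $p=p_j$, $g=(f_j-f_{j-1})/2$ and $\alpha=f_{j-1}+f_j$. Put also $\iota_-=A_{j-1}(p_{j-1}+p_j)$ and $\iota_+=A_j(p_j+p_{j+1})$. Then

$$
\dot p=-2g,\qquad\dot g=(2+\alpha)p-\tfrac12(\iota_-+\iota_+),\qquad\frac d{dt}(\alpha+p^2)=\iota_--\iota_+ .
$$

Because $A_{j-1}+A_j=2+\alpha$, the $L^1$ norms of $\alpha$ and $\iota_\pm$ are $O(\delta)$. By Gronwall's lemma, the first two equations give

$$
p=\rho\cos(2t+t_0)+O(\delta(1+\rho))
$$

for some $\rho\ge0$ and $t_0$. The third equation shows that $p^2$ is within $O(\delta)$ of a constant in $L^1$. But $\rho^2\cos^2(2t+t_0)$ is at distance at least $c\rho^2$ from every constant. Hence $\rho^2\lesssim\delta(1+\rho)^2$, and (18) follows for small $\delta_0$.

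### 4.4. Decay of the energy

Take $t=sM$, where $s$ is now a power of $2$. There are at most $Mt$ cells in $[t,2t]$, and (16) gives $\sum\delta^2\lesssim M\mathcal E(t)$. By (18) and Cauchy–Schwarz, the cells with $\delta\le\delta_0$ contribute $O(M\sqrt{t\mathcal E(t)})$ to (17).

The remaining cells number $O(M\mathcal E(t))$. For any $X\ge1$ we have $p^2+|p|^3\le2X+2p^6/X$. By (15), these cells contribute $O(XM\mathcal E(t)+Mt/X)$.

With $\epsilon(s)=\mathcal E(sM)/M$, inequality (17) becomes

$$
\epsilon(2s)\le C\Big(\frac{X\epsilon(s)}s+\sqrt{\frac{\epsilon(s)}s}+\frac1X\Big).
$$

For $s\ge4C$ choose $X=s/4C$. Then $y(s)=s\epsilon(s)$ obeys $y(2s)\le y(s)/2+2C\sqrt{y(s)}+8C^2$, so it is bounded. Since $\mathcal E$ is monotone, $\mathcal E(t)\lesssim M^2/(M+t)$ for all $t$.

For $t\ge M^2$ we thus have $\mathcal E\lesssim1$. All $|p_j|$, $A_j$ and $1/A_j$ are then bounded, and $\mathcal E\lesssim\sum p_j^2+\sum f_j^2$. Each $f_j$ is an alternating sum of the $f_{i-1}+f_i$, and each $p_j\pm p_0$ is an alternating sum of the $p_i+p_{i+1}$. Hence $\mathcal E\lesssim M^2(B+p_0^2)$.

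By (13) and (16), $\int_t^\infty\mathcal E\lesssim M^3\mathcal E(t)$ for $t\ge M^2$. For a decreasing function this implies $\mathcal E(2t)\lesssim\mathcal E(t)e^{-ct/M^3}$. This proves (11). ∎

## 5. Conclusions

We have determined, up to constants, the whole cooling curve of a weakly coupled Toda chain started at positive temperature. The inverse-square-root law of [2] survives the nonlinearity for $s\lesssim T^{-2}$ and no longer. The chain then forgets its initial temperature and cools as $1/s$. The final exponential stage begins on the same time scale as in the harmonic chain.

The new crossover has a simple interpretation. A zone-boundary wave does not contribute to $B$ at quadratic order, but its second harmonic contributes a term of order $e^2$ per site. In (10), this term overtakes the harmonic loss $e^3/T^2$ when $e\sim T^2$.

Three questions remain open. We have not identified the constants in (5). At fixed $\gamma$ we prove only the upper bound (11), while the matching lower bound is proved in the limit $\gamma\to\infty$. Finally, our arguments use the Toda potential and do not apply to the $\beta$-FPU chain, where breathers change the late stage.

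## Appendix A. The damping rates

Here we prove Proposition 2, with $N$ fixed and $\varepsilon=1/\gamma$.

**Reduction to averaging.** In the fast time $\gamma t$, the set $p_0=p_M=0$ is a normally attracting manifold of equilibria at $\varepsilon=0$. The sublevel sets of $E$ are compact and forward invariant. By Fenichel's theorem [21], the manifold persists in the form

$$
p_0=\varepsilon(1-A_0)+O(\varepsilon^2),\qquad p_M=\varepsilon(A_{M-1}-1)+O(\varepsilon^2).
$$

Every orbit approaches an orbit on this manifold at a rate of order $\gamma$. The associated projection is $O(\varepsilon)$-close in $C^1$ to the deletion of $p_0$ and $p_M$, so the density of the projected data converges to the thermal one.

On the manifold we obtain the fixed-end chain, with $\varepsilon(1-A_i)+O(\varepsilon^2)$ added to $d\log A_i/dt$ for $i=0$ and $i=M-1$. Almost all unperturbed tori are nonresonant, because $H$ is analytic in $I$ and has nondegenerate Hessian at $0$.

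Anosov's averaging theorem [22] therefore applies. It states that the slow variables follow the averaged equations for times $O(1/\varepsilon)$, outside a set of initial data of vanishing measure. The averaged orbit must stay in a compact region where all actions are positive. This holds on bounded intervals of $s$ by (6), (7) and Lemma 3(d). Averaging $M\log a^2=\sum\log A_j$ gives the second equation in (6).

**The actions.** Put $\lambda=z^2$, and define the monic polynomial $R$ of degree $2n+1$ by $a^{4M}(\Delta^2-4)=\lambda R(\lambda)$. We take the branch $\sqrt R\sim\lambda^{n+1/2}$. Deleting site $0$ from a period leaves a matrix with characteristic polynomial $z\Psi(\lambda)$, where $\Psi=\prod_{i=1}^n(\lambda-\mu_i)$ and $\sqrt{\mu_i}\in\overline{G_i}$. Traces of squares show that the roots of $R$ sum to $4H$, and that $\sum\mu_i=2H-2A_0$.

Expansion along site $0$ writes $a^{2M}\Delta$ as $\lambda\Psi$ plus terms proportional to $A_0=A_{-1}$ in the extended chain. Hence $\partial\Delta/\partial\log A_0=-\lambda\Psi/a^{2M}$. Differentiating $I_k=\pi^{-1}\int_{G_k}\operatorname{arccosh}|\Delta/2|\,dx$ gives

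$$
\frac{\partial I_k}{\partial\log A_0}=-\frac1{2\pi}\int_{G_k}\frac{\Psi\,d\lambda}{\sqrt R}. \tag{A.1}
$$

The $\mu_i$, together with the signs of $\sqrt{R(\mu_i)}$, are coordinates on the torus. They obey the Dubrovin equations [18]

$$
\dot\mu_i=\pm\sqrt{R(\mu_i)}\Big/\prod_{j\ne i}(\mu_i-\mu_j).
$$

The invariant measure is thus proportional to $\prod_{i<j}(\mu_j-\mu_i)\prod_i d\mu_i/|\sqrt{R(\mu_i)}|$. Multiplying its Vandermonde factor by $\Psi$ gives the Vandermonde determinant of $(\mu_1,\dots,\mu_n,\lambda)$. This is odd under the exchange of $\lambda$ and $\mu_k$, which range over the same gap. Therefore, as in [13],

$$
\int_{G_k}\langle S\Psi\rangle\frac{d\lambda}{\sqrt R}=0\quad\text{for every symmetric polynomial }S(\lambda,\mu_1,\dots,\mu_n). \tag{A.2}
$$

Define $\Theta$ by integrating $d\Theta=\langle\Psi\rangle\,d\lambda/2\sqrt R$ from the top of the spectrum. This differential is real on the gaps, and imaginary on the bands and for $\lambda<0$. By (A.2) with $S=1$, its integral over each gap vanishes. So $\Theta$ has the boundary values stated in section 2, and it extends by $\Theta(-\bar z)=-\overline{\Theta(z)}$. Since $\Psi/\sqrt R=\lambda^{-1/2}(1+2A_0/\lambda+\dots)$,

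$$
\Theta=z-2P/z+O(z^{-3}). \tag{A.3}
$$

Now take $S=1-A_0+\lambda/2=1-H+\frac12(\lambda+\sum\mu_i)$, which is symmetric. Equations (A.1) and (A.2) give

$$
\Big\langle(1-A_0)\frac{\partial I_k}{\partial\log A_0}\Big\rangle=\frac1{2\pi}\int_{G_k}\lambda\,dL=-\frac1\pi\int_{G_k}xL\,dx .
$$

The other end contributes the same amount, since reflecting the chain preserves the spectrum. Multiplying by $2\varepsilon\tau\cdot\pi/2M=\pi/2$ gives the first equation in (6).

**The energy.** Let $\delta$ denote a variation of the fixed-end state. The function $-i\Theta\,\delta w$ is analytic in the upper half-plane. It is real on the bands and beyond the spectrum, and its imaginary part on the gaps is $\omega\,\delta\ell$. By (4) and (A.3), at infinity it equals

$$
-z\,\delta\log a-(\delta H/M-2P\,\delta\log a)/z+\dots
$$

Cauchy's formula gives $\delta H/M-2P\,\delta\log a=\pi^{-1}\int\omega\,\delta\ell\,dx$. In other words,

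$$
dH=\sum_k\omega_k\,dI_k+MP\,d\log a^2 .
$$

Since $e=H/M-1-\log a^2$, equation (7) follows from (6).

## Appendix B. Uniform spectral estimates

Here we prove Lemma 3, for a state with positive actions. The bound $e\le e_0$ implies $a,\,1/a,\,h,\,P\lesssim1$.

**Parts (a) and (b).** The function $F=2a\sin w$ maps the upper half-plane into itself. By (4) it equals $z-h/z+\dots$ at infinity. Its Herglotz representation is therefore

$$
F(z)=z+\int\frac{d\nu(x')}{x'-z},\qquad\nu(\mathbb R)=h,
$$

which proves (a). Moreover,

$$
y\le\operatorname{Im}F\le2a\sinh\ell\le|F|\le|z|+h/y .
$$

By (4), $\ell$ increases with $y$. Using the last bound at height $\max(y,\sqrt h)$, we obtain

$$
|y|\le2a\sinh\ell(z)\lesssim|z|+\sqrt h. \tag{B.1}
$$

Since $\ell(0)=0$, (4) also gives $\ell(iy)\ge\pi^{-1}\theta(x)\log(1+y^2/x^2)$. The choices $y=x$ and $y=1$ complete the proof of (b). In particular, (a) and (b) give

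$$
\int_0^{c_0}\ell\,dx\lesssim h. \tag{B.2}
$$

**Part (c).** By (4), $\pi^{-1}\int x^2d\theta=2H/M\lesssim1$. The measure $d\theta$ gives mass at least $\pi/4$ to $[x_k,\infty)$, so $x_k\lesssim1$.

Put $X=x_k/\sqrt3$. Apply Green's identity to $\ell$ and $\log(2X/|z+iX|)$ on the region $y>0$, $|z+iX|<2X$. On the real axis $\partial_y\ell\,dx=d\theta$, so

$$
\frac1{2X}\int_{\rm arc}\ell\,|dz|=\int_{-x_k}^{x_k}\frac{X\ell\,dx}{x^2+X^2}+\int_{-x_k}^{x_k}\log\frac{2X}{|x+iX|}\,d\theta\lesssim\frac{\sigma_k}X+\theta_k .
$$

By (B.1), the left side is at least $cX$. This proves (c).

**First bounds on $\Theta$.** The maximum principle gives $0\le L\le x$ in the right half-plane. On the bands $\partial_x\omega=-\partial_yL\le0$, so $\omega$ decreases along the positive axis from $\omega(0)$ to $0$. Applying the maximum principle to $\omega-y$ gives $y\le\omega\le y+\omega(0)$.

Thus $\Theta^2$ is a Herglotz function of $\lambda$, real on the real axis outside the gaps. By (A.3),

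$$
\Theta^2=\lambda-4P+\int\frac{d\varrho(\lambda')}{\lambda'-\lambda},
$$

where $\varrho\ge0$ is carried by $\lambda'>0$. At $\lambda=0$ this gives $\omega(0)^2\le4P$, which is the upper bound in (e). Its imaginary part gives $L\omega\ge xy$. Hence

$$
\frac{xy}{y+2\sqrt P}\le L\le x\qquad(x,y\ge0). \tag{B.3}
$$

**Lower bounds in (d) and (e).** Consider $U=\operatorname{Im}(w\tanh z)$ on $x>0$, $0\le y\le1$, and extend it evenly in $y$. It vanishes on the bands and on the imaginary axis. On the upper side of the real axis,

$$
\partial_yU=\tanh x\;\partial_x\theta+\theta\,\operatorname{sech}^2x\ge0 .
$$

So $U$ is subharmonic off the bands.

On $y=1$, (4) gives $0\le\partial_x\theta=\partial_y\ell\le1$, and hence $\theta\lesssim\min(x,1)$. There, by (B.1) and (B.3),

$$
U\lesssim\min(x,1)(1+\ell)\lesssim x\lesssim L .
$$

The Phragmén–Lindelöf principle gives $U\lesssim L$ throughout the half-strip. On the real axis this is the lower bound in (d).

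Comparing normal derivatives on the bands gives $-d\omega\gtrsim\tanh x\,d\theta$. Integrating over $x\ge\max(x_k,c_0)$, we find

$$
\omega_k\gtrsim\pi/2-\max(\theta_k,\pi/4)\gtrsim\cos\theta_k .
$$

This completes (e).

**Upper bound in (d).** Let $\min(1,\sqrt h)\le\delta\le1$. In the half-strip $x>0$, $|y|\le\delta$, (B.1) gives $|y|\lesssim\ell\lesssim x+\delta$. Consider the barrier

$$
U=(x+b\delta)\ell-\alpha\ell^2-\frac{y^2}{4\alpha}.
$$

Off the bands its Laplacian is $2\partial_x\ell-2\alpha|\nabla\ell|^2-1/(2\alpha)\le0$. If the constant $\alpha>0$ is small and then $b$ is large, we have $\frac12(x+b\delta)\ell\le U\le(x+b\delta)\ell$. Phragmén–Lindelöf therefore gives, with $C$ independent of $\delta$,

$$
L\le\kappa(x+\delta)\ell\ \text{ on }y=\delta\quad\Longrightarrow\quad L\le C\kappa(x+\delta)\ell\ \text{ on }y=0. \tag{B.4}
$$

For $\delta=1$ the hypothesis holds with bounded $\kappa$, by (B.1) and (B.3). Hence $L\lesssim(1+x)\ell$ on the positive axis.

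Now take $\delta=K\sqrt h$, with a large constant $K$. If $\delta>1$ we are done. Otherwise, let $\chi$ be the smallest constant such that $L\le\chi(x+\delta)\ell$ on the positive axis. It is finite by the bound just proved.

For $z=x+i\delta$, Poisson's formula and parity give

$$
L(z)=\int_0^\infty(\mathcal P_+-\mathcal P_-)L\,dx',\qquad\ell(z)=\int_0^\infty(\mathcal P_++\mathcal P_-)\ell\,dx',
$$

where $\mathcal P_\pm=\delta/[\pi((x\mp x')^2+\delta^2)]$. These kernels satisfy

$$
0\le\frac{\mathcal P_+-\mathcal P_-}{\mathcal P_++\mathcal P_-}=\frac{2xx'}{|z|^2+x'^2}\le\frac{2x}{x'} .
$$

For $x'\ge c_0$ we have $L\lesssim x'\ell$, so this range contributes at most $Cx\,\ell(z)$ to $L(z)$. For $x'\le c_0$ we use $\mathcal P_\pm\le1/\pi\delta$ and (B.2). This range contributes at most $C\chi(x+\delta)h/\delta$. Since $\ell(z)\gtrsim\delta$, that is at most $C\chi K^{-2}(x+\delta)\ell(z)$.

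By (B.4), $\chi\le C(1+\chi K^{-2})$, with $C$ independent of $K$. Taking $K^2\ge2C$ gives $\chi\le2C$ and completes the proof. ∎

## References

1. G. P. Tsironis and S. Aubry, *Phys. Rev. Lett.* **77** (1996) 5225.
2. F. Piazza, S. Lepri and R. Livi, Slow energy relaxation and localization in 1D lattices, arXiv:nlin/0105028.
3. F. Piazza, S. Lepri and R. Livi, Cooling nonlinear lattices toward energy localization, arXiv:cond-mat/0210027.
4. R. Reigada, A. Sarmiento and K. Lindenberg, Energy relaxation in nonlinear one-dimensional lattices, arXiv:cond-mat/0108148.
5. S. Becker and A. Menegaki, The optimal spectral gap for regular and disordered harmonic networks of oscillators, *J. Funct. Anal.* **282** (2022) 109286.
6. A. Menegaki, Quantitative rates of convergence to non-equilibrium steady state for a weakly anharmonic chain of oscillators, arXiv:1909.11718.
7. J. Lu, Log-Sobolev inequalities for boundary-driven anharmonic chains, arXiv:2607.13953.
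8. M. Hairer and J. C. Mattingly, Slow energy dissipation in anharmonic oscillator chains, arXiv:0712.3884.
9. N. Cuneo, J.-P. Eckmann and C. E. Wayne, Energy dissipation in Hamiltonian chains of rotators, arXiv:1702.06464.
10. A. Dymov, L. Lokutsievskiy and A. Sarychev, Strict Lyapunov functions and energy decay in Hamiltonian chains with degenerate damping, arXiv:2406.19499.
11. A. Aggarwal and M. Nicoletti, Hydrodynamic limit of the Toda lattice, arXiv:2611.23805.
12. H. Flaschka and D. W. McLaughlin, *Prog. Theor. Phys.* **55** (1976) 438.
13. H. Flaschka, M. G. Forest and D. W. McLaughlin, *Comm. Pure Appl. Math.* **33** (1980) 739.
14. A. M. Kamchatnov, On Whitham theory for perturbed integrable equations, arXiv:nlin/0302027.
15. G. Huang and S. Kuksin, KdV equation under periodic boundary conditions and its perturbations, arXiv:1309.1597.
16. E. Korotyaev and I. V. Krasovsky, Spectral estimates for periodic Jacobi matrices, arXiv:math/0205319.
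17. V. Komornik, *Exact Controllability and Stabilization: The Multiplier Method* (Masson, 1994).
18. G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000).
19. A. Henrici and T. Kappeler, Global Birkhoff coordinates for the periodic Toda lattice, arXiv:0802.4252; Nekhoroshev theorem for the periodic Toda lattice, arXiv:0812.4912.
20. A. Henrici, Symmetries of the periodic Toda lattice, with an application to normal forms and perturbations of the lattice with Dirichlet boundary conditions, arXiv:1312.5612.
21. N. Fenichel, *J. Differential Equations* **31** (1979) 53.
22. D. V. Anosov, *Izv. Akad. Nauk SSSR Ser. Mat.* **24** (1960) 721; P. Lochak and C. Meunier, *Multiphase Averaging for Classical Systems* (Springer, 1988).
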